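\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\vol}{vol}

\title{Optimal monochromatic bounded degree partitions\\ in any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n$, let $F_n$ be an $n$-vertex graph of maximum degree at most $\Delta$. We prove that the vertex set of every $r$-edge-colored complete graph splits into at most $r^{Cr\Delta}$ monochromatic copies of graphs $F_n$, where $C$ is an absolute constant. For every fixed $r\ge2$ this is optimal up to the constant in the exponent. It removes the logarithm from the two-color bound of Grinshpun and S\'ark\"ozy and proves their conjecture for more colors, where the previous bound was triple exponential. We also show that a bounded number of copies suffices for graphs of bounded degeneracy and maximum degree $O(n/\log n)$, and that this degree condition cannot be relaxed.
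\end{abstract}

\section{Introduction}

Given an $r$-coloring of the edges of a complete graph, we would like to split the vertex set into few monochromatic subgraphs of a prescribed kind. For cycles, Erd\H os, Gy\'arf\'as and Pyber \cite{EGP} discovered that $O(r^2\log r)$ subgraphs are enough, however large the complete graph is (all logarithms are natural). For large complete graphs, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} lowered this to $O(r\log r)$. For $r=2$, Bessy and Thomass\'e \cite{BT} proved Lehel's conjecture that two cycles suffice.

A partition into boundedly many parts has a part of linear size, so such results are related to linear Ramsey numbers. Write $R_r(H)$ for the $r$-color Ramsey number of $H$. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved that $R_2(H)\le c(\Delta)n$ for $n$-vertex graphs $H$ of maximum degree $\Delta$. Graham, R\"odl and Ruci\'nski \cite{GRR} showed that $c(\Delta)$ must be exponential, and Conlon, Fox and Sudakov \cite{CFS} obtained $c(\Delta)\le 2^{O(\Delta\log\Delta)}$. Very recently Dragani\'c and Sudakov \cite{DS} proved the bound $R_r(H)\le r^{8r\Delta}n$. Lee \cite{Lee} showed that graphs of bounded degeneracy also have linear Ramsey numbers, and Chen and Lin \cite{CL} improved his constant.

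Grinshpun and S\'ark\"ozy \cite{GS} brought the two topics together. A \emph{graph sequence} is a family $\cF=\{F_1,F_2,\ldots\}$ in which $F_n$ has $n$ vertices. It is \emph{$\Delta$-bounded} if its members have maximum degree at most $\Delta$, and \emph{$d$-degenerate} if its members are $d$-degenerate. Let $\tau_r(\cF)$ be the least $t$ such that the vertex set of every $r$-edge-colored complete graph can be partitioned into at most $t$ monochromatic copies of members of $\cF$. For $\Delta$-bounded $\cF$, it is proved in \cite{GS} that $\tau_2(\cF)\le 2^{O(\Delta\log\Delta)}$, that $2^{O(\Delta)}$ suffices if $\cF$ is bipartite, and that $2^{\Omega(\Delta)}$ may be necessary. That paper asks to close the gap, and conjectures that $\tau_r(\cF)\le 2^{\Delta^{C_r}}$ for every $r$. Corsten and Mendon\c ca \cite{CM} proved that $\tau_r(\cF)$ is finite, with the bound $\exp(\exp(r^{O(r\Delta^3)}))$. Gir\~ao and Janzer \cite{GJ} obtained $2^{O_r(\Delta)}$ for bipartite sequences.

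Our main result settles both problems.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $r\ge2$ and $\Delta\ge1$, every $\Delta$-bounded graph sequence $\cF$ satisfies
\[
\tau_r(\cF)\le R_r(K_{400\Delta})^{C}\le r^{400Cr\Delta}.
\]
In particular, $\tau_2(\cF)\le 2^{O(\Delta)}$.
\end{theorem}

We use the theorem of \cite{DS}, but only as a black box. Inserting it into the earlier proofs would not improve their bounds: the induction in \cite{GS} itself loses a factor $\Delta^{\Theta(\Delta)}$, and the bound in \cite{CM} comes from a density increment. With the older Ramsey bound of Fox and Sudakov \cite{FS} in its place, our proof gives $r^{O(r\Delta^2)}$, which already implies the conjecture.

The method also allows us to drop the assumption of bounded degree.

\begin{theorem}\label{deg}
There is an absolute constant $C$ such that the following holds for all $r\ge 2$, $d\ge1$ and $\lambda\ge1$. If $\cF$ is a $d$-degenerate graph sequence with $\Delta(F_n)\le\lambda n/\log n$ for all $n\ge2$, then
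\[
\tau_r(\cF)\le\big(\lambda\, r^{rd^3}\big)^C .
\]
\end{theorem}

This covers, for instance, all sequences of planar graphs with maximum degree $O(n/\log n)$. The concluding remarks of \cite{GS} state the bound $2^{O(a^6)}$ for two colors and $a$-arrangeable graphs of maximum degree at most $\sqrt n/\log n$. Such graphs are $(a+1)$-degenerate, so Theorem \ref{deg} improves that bound and extends its range.

Simple constructions show that the bound in Theorem \ref{main} and the degree condition in Theorem \ref{deg} have the right form.

\begin{theorem}\label{lower}
\emph{(i)} For all $r,\Delta\ge2$, some $\Delta$-bounded graph sequence $\cF$ satisfies
\[
\tau_r(\cF)\ge \frac{R_r(K_{\Delta+1})-1}{\Delta}\ge 2^{\Omega(r\Delta)}.
\]
\emph{(ii)} If $g(n)\ge1$ and $g(n)\to\infty$, then there is a sequence $\cF$ of forests with $\Delta(F_n)\le g(n)n/\log n$ for all $n\ge 2$ and $\tau_2(\cF)=\infty$.
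\end{theorem}

Powers of cycles are a well-studied special case. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS} proved that boundedly many of them suffice for any number of colors. Theorem \ref{main} gives the following bound, in which small complete graphs count as powers of cycles.

\begin{corollary}
The vertex set of every $r$-edge-colored complete graph can be partitioned into $r^{O(rk)}$ monochromatic $k$th powers of cycles.
\end{corollary}

For two colors, S\'ark\"ozy \cite{Sar} has a much better, polynomial bound in this case.

\section{Notation and tools}

We work in an $r$-edge-colored complete graph, with $r\ge2$. A \emph{tile} is a monochromatic copy of a member of $\cF$; in particular a single vertex is a tile. We write $v(H)$ for the number of vertices of $H$, $N_c(w)$ for the neighborhood of $w$ in color $c$, and $\deg_c(w,B)=|N_c(w)\cap B|$. For disjoint nonempty sets $A$ and $B$, let $p_c(A,B)$ be the proportion of the edges between them that have color $c$.

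\begin{definition}
The pair $(A,B)$ is \emph{$\eps$-regular} if $|p_c(X,Y)-p_c(A,B)|<\eps$ for every color $c$ and all $X\subseteq A$, $Y\subseteq B$ with $|X|\ge\eps|A|$ and $|Y|\ge\eps|B|$.
\end{definition}

If $(A,B)$ is $\eps$-regular, $p=p_c(A,B)$, and $Y\subseteq B$ has $|Y|\ge\eps|B|$, then fewer than $\eps|A|$ vertices $v\in A$ have $\deg_c(v,Y)>(p+\eps)|Y|$. Likewise, fewer than $\eps|A|$ have $\deg_c(v,Y)<(p-\eps)|Y|$.

\begin{definition}
A \emph{cylinder} is a tuple $\cV=(V_1,\ldots,V_m)$ of disjoint nonempty vertex sets, and its \emph{transversals} are the elements of $V_1\times\cdots\times V_m$. It is \emph{$\eps$-regular} if all pairs $(V_i,V_j)$ with $i\ne j$ are. A \emph{subcylinder} is a cylinder $\cU=(U_1,\ldots,U_m)$ with $U_i\subseteq V_i$, and its \emph{volume} is $\vol(\cU)=\prod_i|U_i|/|V_i|$. For a function $f$ on transversals, $f(\cU)$ denotes its average over the transversals of $\cU$.
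\end{definition}

The first lemma is a variant of the cylinder regularity lemma of Duke, Lefmann and R\"odl \cite{DLR} in which a prescribed average is kept under control.

\begin{lemma}\label{reg}
Let $0<\eps<1$, let $\cV$ be a cylinder with $m$ parts, and let $f$ be a nonnegative function on its transversals. Then $\cV$ has an $\eps$-regular subcylinder $\cU$ with
\[
f(\cU)\le f(\cV)+1\qquad\text{and}\qquad \vol(\cU)\ge\exp\big(-2m^2\eps^{-4}(f(\cV)+1)\big).
\]
\end{lemma}

\begin{proof}
Put $q(\cU)=\sum_{i<j}\sum_c p_c(U_i,U_j)^2$, so that $0\le q(\cU)\le m^2$. Choose a subcylinder $\cU$ maximizing
\[
q(\cU)-m^2f(\cU)+\tfrac12\eps^4\log\vol(\cU).
\]
Comparison with $\cV$ gives $m^2f(\cU)+\frac12\eps^4\log(1/\vol(\cU))\le m^2(f(\cV)+1)$, which implies both inequalities.

Suppose that $X\subseteq U_i$ and $Y\subseteq U_j$ violate $\eps$-regularity in color $c$. Splitting $U_i$ along $X$ and $U_j$ along $Y$ cuts $\cU$ into at most four subcylinders. Pick one of them, $\cU'$, with probability proportional to its volume. The average of $f$ and all densities are preserved in expectation, and $p_c(U_i',U_j')$ has variance at least $\eps^4$. Hence $\E q(\cU')\ge q(\cU)+\eps^4$. Also $\E\log\vol(\cU')\ge\log\vol(\cU)-\log4$. Since $\log 4<2$, this contradicts maximality.
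\end{proof}

We quote two results.

\begin{lemma}[Dragani\'c and Sudakov {\cite[Theorem 1.2]{DS}}]\label{ds}
If $H$ has maximum degree at most $\Delta$, where $\Delta\ge1$, then $R_r(H)\le rR_r(K_{4\Delta})^2\,v(H)$.
\end{lemma}

\begin{lemma}[Montgomery {\cite[Lemma 2.8]{Mon1}}; see also \cite{Mon2}]\label{template}
There is a constant $h_0\ge1$ such that for every integer $h\ge h_0$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\cup Z$, where $|X|=3h$ and $|Y|=|Z|=2h$, with the following property. For every $Z'\subseteq Z$ of size $h$ there is a perfect matching between $X$ and $Y\cup Z'$.
\end{lemma}

The next definition records the Ramsey input that we need, in a form that serves both upper bounds.

\begin{definition}
An integer $T$ is \emph{admissible} for $\cF$ if one of the following holds for some integer $d\ge1$:
\begin{itemize}
\item $\cF$ is $d$-bounded, and $R_r(H)\le Tv(H)/(13d)$ for every $H$ with $\Delta(H)\le100d$;
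\item $\cF$ is $d$-degenerate, and $R_r(H)\le Tv(H)/(13d)$ for every $400d$-degenerate $H$.
\end{itemize}
\end{definition}

\begin{lemma}\label{greedy}
Let $T$ be admissible for $\cF$, let $U$ be a vertex set, and let $\ell\ge1$ and $s$ be integers with $\lfloor e^{-\ell}|U|\rfloor\le s\le|U|$. Then $U$ contains at most $\ell T$ disjoint tiles that leave exactly $s$ of its vertices uncovered.
\end{lemma}

\begin{proof}
Any $u\ge1$ vertices contain a tile of each order $n\le\lceil u/T\rceil$: either $u\le T$ and $n=1$, or $n\le 2u/T$ and admissibility applies. As long as $u>s$ vertices are uncovered, remove a tile of order $\min\{\lceil u/T\rceil,u-s\}$. Since $(1-1/T)^{\ell T}\le e^{-\ell}$, this stops within $\ell T$ steps.
\end{proof}

We shall use the following fact twice. In an $n$-vertex $d$-degenerate graph, at least $n/2$ vertices have degree at most $4d$. The graph is $(d+1)$-colorable, so
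\begin{equation}\label{ind}
\text{it has an independent set of at least $n/(4d)$ vertices of degree at most $4d$.}
\end{equation}

A \emph{reservoir} is a pair $(Z,Z^+)$ with $\emptyset\ne Z\subseteq Z^+$ such that $Z^+\setminus S$ can be partitioned into at most $T+1$ tiles whenever $S\subseteq Z$ and $|S|\le|Z|/2$. Reservoirs play the role that super-regular cylinders and the Blow-up Lemma play in \cite{GS,CM}.

\begin{lemma}\label{reservoir}
If $T$ is admissible for $\cF$, then every set $W$ of at least $h_0T$ vertices contains a reservoir $(Z,Z^+)$ with $|Z|\ge|W|/T$.
\end{lemma}

\begin{proof}
Let $h=\lfloor|W|/T\rfloor$ and $F=F_{12dh}$. By \eqref{ind}, $F$ has an independent set $X$ of $3h$ vertices of degree at most $4d$. Take the bipartite graph of Lemma \ref{template} on $X$ and new sets $Y$ and $Z$. Form a graph $H$ from $F-X$ by adding $Y\cup Z$ and joining each $y\in Y\cup Z$ to all of $N_F(x)$, for every neighbor $x$ of $y$ in the bipartite graph.

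The new vertices have degree at most $400d$, so $H$ is $400d$-degenerate. If $\cF$ is $d$-bounded, then $\Delta(H)\le100d$. As $v(H)\le13dh$, the set $W$ contains a monochromatic copy of $H$. Let $Z^+$ be its vertex set, and identify $H$ with this copy. Note that $|Z|=2h\ge|W|/T$.

Given $S\subseteq Z$ with $|S|\le h$, Lemma \ref{greedy} with $\ell=1$ covers all of $Z\setminus S$ except a set $Z'$ of exactly $h$ vertices, using at most $T$ tiles. Match $X$ with $Y\cup Z'$ and replace each $x\in X$ by its partner. This gives a monochromatic copy of $F$ on the rest of $Z^+\setminus S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section and the next, $k\ge200$ is an integer and $R=R_r(K_{2k})$. The classical Ramsey bounds give
\[
\max\{r,2^k\}\le R\le r^{2rk},
\]
and we use these inequalities without further comment.

The proof follows the absorbing strategy of \cite{EGP}. As in \cite{BCFPS,CM}, we set aside a sequence of ever smaller sets, and Ramsey's theorem limits the length of the sequence. Each round has three steps.
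\begin{itemize}
\item Step 1: Find a reservoir among the remaining vertices, add it to our cylinder as a new part, and shrink \emph{all} parts so that the cylinder is regular again.
\item Step 2: Cover almost all the other remaining vertices greedily.
\item Step 3: Use the cylinder to cover those leftover vertices that extend many of its monochromatic cliques. Pass the others to the next round.
\end{itemize}
Shrinking the old parts may completely change the densities between them. The main new point is to measure progress by a weighted count of monochromatic cliques. This count is an average over transversals, so Lemma \ref{reg} keeps it under control. The weights also provide a small family of subcylinders that serves all the vertices in Step 3.

Let $\cV=(V_1,\ldots,V_m)$ be a cylinder with $m\le R$, and let $(x_1,\ldots,x_m)$ be a uniformly random transversal. For $I\subseteq[m]$, let $t_c(I)$ be the probability that $\{x_i:i\in I\}$ is a clique of color $c$. For a vertex $w$ outside $\cV$, let $t_c(I,w)$ be the probability that $\{x_i:i\in I\}\cup\{w\}$ is such a clique. Put $\omega(I)=R^{1-k}(2R)^{|I|-k}$ and
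\[
\Phi(\cV)=\sum_{k\le|I|\le2k}\ \sum_c\omega(I)\,t_c(I),\qquad
\psi(w)=2R\sum_{k\le|I|<2k}\ \sum_c\omega(I)\,t_c(I,w).
\]
We call $\Phi(\cV)$ the \emph{potential}. It is the average of a nonnegative function of the transversal. A vertex $w$ is \emph{attached} to $\cV$ if $\psi(w)>1$. A pair $(I,c)$ with $k\le|I|<2k$ is \emph{heavy} for $w$ if $t_c(I,w)\ge R^{-3k}$.

\begin{lemma}\label{pot}
\emph{(i)} If $m<R$ and $Z$ is a nonempty set of unattached vertices outside $\cV$, then $\Phi(V_1,\ldots,V_m,Z)\le\Phi(\cV)+2$.

\emph{(ii)} If $m=R$, then $\Phi(\cV)>4R$.

\emph{(iii)} If $w$ is attached, then the sum of $\omega(I)t_c(I)$ over the pairs that are heavy for $w$ is at least $1/(4R)$.
\end{lemma}

\begin{proof}
(i) The new index sets of size $k$ contribute at most $\binom m{k-1}R^{1-k}\le1$. The larger new index sets contribute exactly the average of $\psi$ over $Z$, which is at most $1$.

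(ii) Every transversal contains a monochromatic $K_{2k}$, so $\Phi(\cV)\ge2^kR$.

(iii) The double sum in $\psi(w)$ exceeds $1/(2R)$. It has at most $rR^{2k}$ terms, and $\omega(I)\le2^kR\le R^2$ in each. So the pairs that are not heavy contribute at most $R^{3-k}\le1/(4R)$. Finally, $t_c(I)\ge t_c(I,w)$.
\end{proof}

\begin{definition}\label{absdef}
An integer $T$ is \emph{absorbing} for $\cF$ (and $k$) if the following holds in every $r$-edge-colored complete graph. Let $\cV$ be a $(1/T)$-regular cylinder with $1\le m<R$ parts and $\Phi(\cV)\le4R$. Let $W$ be a nonempty set of vertices attached to $\cV$, with $|W|\le e^{-T}\min_i|V_i|$. Then $W\cup V_1\cup\cdots\cup V_m$ contains at most $T$ disjoint tiles that cover $W$ and have at most $T|W|$ vertices in total.
\end{definition}

\begin{lemma}\label{iterate}
If $T\ge R^4$ is admissible and absorbing for $\cF$, then $\tau_r(\cF)\le T^7+h_0T$.
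\end{lemma}

\begin{proof}
After $m$ rounds we will have reservoirs $(Z_i,Z_i^+)$ for $i\in[m]$, with the sets $Z_i^+$ disjoint, a family of disjoint tiles that meet $Z_i^+$ only in $Z_i$, and a cylinder $\cV=(V_1,\ldots,V_m)$ with $V_i\subseteq Z_i$. Let $W_m$ be the set of vertices that lie in no tile and in no $Z_i^+$. We maintain the following properties, which hold trivially for $m=0$.
\begin{itemize}
\item[(a)] $m<R$ and $\Phi(\cV)\le4m$.
\item[(b)] No vertex of $W_m$ is attached to $\cV$, and $|W_m|\le|V_i|$ for all $i$.
\item[(c)] The tiles contain at most $|V_i|/T$ vertices of $V_i$ and at most $m|Z_i|/T$ vertices of $Z_i$.
\end{itemize}
If $|W_m|<h_0T$, we stop. Otherwise we carry out another round.

\emph{Step 1.} By Lemma \ref{reservoir}, $W_m$ contains a reservoir $(Z_{m+1},Z_{m+1}^+)$ with $|Z_{m+1}|\ge|W_m|/T$. By (b) and Lemma \ref{pot}(i), the cylinder $(V_1,\ldots,V_m,Z_{m+1})$ has potential at most $4m+2$. Delete from it all vertices that lie in tiles. By (c), this keeps at least a $1-m/T$ fraction of the transversals, so the potential is now at most
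\[
\frac{4m+2}{1-m/T}\le4m+3 .
\]
Every part still has at least $|W_m|/T$ vertices. Lemma \ref{reg} gives a $(1/T)$-regular subcylinder $\cV'$ with $\Phi(\cV')\le4(m+1)\le 4R$ and volume at least $\exp(-8R^3T^4)\ge e^{-T^5}$. Thus each part of $\cV'$ has at least $e^{-T^5}|W_m|/T$ vertices. By Lemma \ref{pot}(ii), $m+1<R$.

\emph{Step 2.} By Lemma \ref{greedy}, at most $2T^6$ tiles cover all of $W_m\setminus Z_{m+1}^+$ except a set $W'$ with
\[
|W'|\le e^{-2T^5}|W_m|\le e^{-T}\min_i|V_i'|.
\]

\emph{Step 3.} Since $T$ is absorbing, at most $T$ further tiles cover the vertices of $W'$ that are attached to $\cV'$. These tiles use at most $Te^{-T}|V_i'|\le|V_i'|/T$ vertices of each $V_i'$. The unattached vertices of $W'$ form $W_{m+1}$, and (a)--(c) hold for $m+1$ and $\cV'$.

By (a), we stop after $m<R$ rounds. We then cover $W_m$ by single vertices. By (c), at most half of each $Z_i$ has been used, so the rest of $Z_i^+$ splits into at most $T+1$ tiles. The total number of tiles is at most $R(2T^6+2T+1)+h_0T\le T^7+h_0T$.
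\end{proof}

It remains to find an absorbing $T$. For the rest of this section, $\cF$ is $\Delta$-bounded and
\[
k=200\Delta,\qquad T\ge R^{65},\qquad \eps=1/T,\qquad \delta=R^{-32}.
\]
A heavy pair has clique density at least $R^{-3k}$. This is far below $\eps$ when $T=R^{65}$, so the usual counting lemma says nothing about it. The next lemma is a substitute.

\begin{lemma}\label{frame}
Let $\cV$ be an $\eps$-regular cylinder, and suppose that $|I|\ge k$ and $t_c(I)\ge R^{-3k}$. Then there is a set $J\subseteq I$ of size $k/4$ such that
\begin{equation}\label{prod}
\prod_{j\in J\setminus\{i\}}p_c(V_i,V_j)\ge\delta\qquad\text{for every }i\in J.
\end{equation}
\end{lemma}

\begin{proof}
Passing to a subset of $I$ does not decrease $t_c(I)$, so we may assume that $I=[k]$. Write $p_{ij}=p_c(V_i,V_j)$ and $\gamma=R^{-7}$.

Given a transversal clique $(x_1,\ldots,x_k)$ of color $c$, we accept or reject the indices $j=1,\ldots,k$ in turn. At step $j$, and for $\ell\ge j$, let $C_\ell$ be the set of vertices of $V_\ell$ that are joined in color $c$ to $x_i$ for all previously accepted $i$. Accept $j$ if
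\[
|C_j|\ge\gamma|V_j|\qquad\text{and}\qquad \deg_c(x_j,C_\ell)\le p_{j\ell}|C_\ell|+\eps|V_\ell|\quad\text{for all }\ell>j .
\]
The sets $C_\ell$ are determined by $x_1,\ldots,x_{j-1}$, and $x_j\in C_j$. At most $\gamma|V_j|$ choices of $x_j\in C_j$ lead to rejection. This is clear if $|C_j|<\gamma|V_j|$. Otherwise, the condition for a given $\ell$ fails for no vertex if $|C_\ell|<\eps|V_\ell|$, and for at most $\eps|V_j|$ vertices if $|C_\ell|\ge\eps|V_\ell|$, and we have $k\eps\le\gamma$.

Thus the cliques with at least $k/2$ rejected indices make up at most a $2^k\gamma^{k/2}<R^{-3k}$ fraction of all transversals. So for some clique the set $J_0$ of accepted indices has size at least $k/2$. For $j\in J_0$, the acceptance conditions give
\[
\gamma\le\frac{|C_j|}{|V_j|}\le\prod_{i\in J_0,\ i<j}p_{ij}+k\eps ,
\]
so the product on the right is at least $R^{-8}$. Hence $\prod_{i\in J_0}\prod_{j\in J_0\setminus\{i\}}p_{ij}\ge R^{-16|J_0|}$, and the inner product is at least $R^{-32}$ for at least half of the indices $i\in J_0$. Let $J$ consist of $k/4$ of these.
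\end{proof}

\begin{lemma}\label{absorb}
Every integer $T\ge R^{65}$ is absorbing for $\cF$.
\end{lemma}

\begin{proof}
Let $\cV$ and $W$ be as in Definition \ref{absdef}. A \emph{frame} is a pair $(J,c)$ with $J\subseteq[m]$ and $|J|=2\Delta$ that satisfies \eqref{prod}. A vertex $w$ \emph{fits} this frame if $\deg_c(w,V_j)\ge\delta|V_j|$ for all $j\in J$.

We first show that there are at most $R^5$ frames such that every $w\in W$ fits one of them. For each $(I,c)$ to which Lemma \ref{frame} applies, fix a set $J(I,c)$ given by that lemma. Consider the following experiment. Choose a pair $(I,c)$ with $k\le|I|\le2k$, with probability $\omega(I)t_c(I)/\Phi(\cV)$. If $J(I,c)$ is defined, choose a uniformly random subset $J\subseteq J(I,c)$ of size $2\Delta$ and output $(J,c)$. This is a frame, because \eqref{prod} passes to subsets.

Fix $w\in W$. By Lemma \ref{pot}(iii), the chosen pair is heavy for $w$ with probability at least $1/(16R^2)$. In that case $J(I,c)$ is defined, and
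\[
\prod_{i\in I}\frac{\deg_c(w,V_i)}{|V_i|}\ge t_c(I,w)\ge R^{-3k}.
\]
So fewer than $k/8$ of these factors are below $\delta$, and $J(I,c)$ contains at least $k/8\ge2\Delta$ indices whose factor is at least $\delta$. Therefore the experiment outputs a frame that $w$ fits with probability at least $2^{-k/4}/(16R^2)\ge R^{-3}$.

Which frames $w$ fits depends only on the set $\{(j,c):\deg_c(w,V_j)\ge\delta|V_j|\}$. There are at most $2^{rm}\le2^{R^2}$ such sets, however large $W$ is. If we repeat the experiment $R^5$ times independently, the probability that some $w\in W$ fits none of the outputs is at most $2^{R^2}e^{-R^2}<1$. This gives the required frames. Assign each $w\in W$ to one that it fits.

We now treat the frames one at a time. For a frame $(J,c)$ with a nonempty set $W'$ of assigned vertices, we cover $W'$ by a single copy of $F=F_{(\Delta^2+1)|W'|}$ in color $c$. All these copies together have $(\Delta^2+1)|W|\le T|W|\le\eps\min_i|V_i|$ vertices.

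Write $p_{ij}=p_c(V_i,V_j)$. Among the proper colorings $\phi:V(F)\to J$, choose one that maximizes $\prod_{uv\in E(F)}p_{\phi(u)\phi(v)}$. We claim that
\begin{equation}\label{local}
\prod_{u\in N_F(v)}p_{\phi(u)\phi(v)}\ge\delta\qquad\text{for every }v\in V(F).
\end{equation}
Indeed, the set $J_v=J\setminus\phi(N_F(v))$ has at least $\Delta$ elements, and \eqref{prod} gives $\prod_{j\in J_v}\prod_{u\in N_F(v)}p_{\phi(u)j}\ge\delta^\Delta$. So the inner product is at least $\delta$ for some $j\in J_v$. Recoloring $v$ with $j$ cannot improve $\phi$, and \eqref{local} follows.

Choose greedily $|W'|$ vertices of $F$ at pairwise distance at least $3$, and map them bijectively to $W'$. Give every other vertex $v$ a candidate set $C_v$. It is $N_c(w)\cap V_{\phi(v)}$ if $v$ has a neighbor mapped to $w\in W'$ (there is at most one such neighbor), and $V_{\phi(v)}$ otherwise. Embed these vertices one by one. We map $u$ to a vertex $y\in C_u$ that is not yet used, by this copy or an earlier one, and that satisfies
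\[
\deg_c(y,C_v)\ge(p_{\phi(u)\phi(v)}-\eps)|C_v|
\]
for every unembedded neighbor $v$ of $u$. We then replace each such $C_v$ by $C_v\cap N_c(y)$. By \eqref{local}, at all times
\[
|C_v|\ge(\delta^2-\Delta\eps)|V_{\phi(v)}|>(\Delta+1)\eps|V_{\phi(v)}|.
\]
By regularity, at most $\Delta\eps|V_{\phi(u)}|$ vertices fail the degree conditions, and at most $\eps|V_{\phi(u)}|$ are already used. So a suitable $y$ always exists. We have covered $W$ by at most $R^5\le T$ tiles.
\end{proof}

To finish the proof of Theorem \ref{main}, take $T=R^{65}$, where $R=R_r(K_{400\Delta})$. This $T$ is absorbing by Lemma \ref{absorb}. It is admissible by Lemma \ref{ds} applied with $100\Delta$, since $13\Delta rR^2\le T$. Lemma \ref{iterate} gives $\tau_r(\cF)\le R^{455}+h_0R^{65}$. \qed

\section{Proof of Theorem \ref{deg}}

We apply Lemma \ref{iterate} again, with a different argument for absorption. We may assume that $\lambda$ is an integer. Put
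\[
D=400d,\qquad k=8D(D+1),\qquad \xi=R^{-13},\qquad L=\xi^{-5D},\qquad T=\lambda L^3 .
\]
Then $T\le\lambda r^{O(rd^3)}$, so it suffices to show that $T$ is admissible and absorbing.

We need to embed a degenerate graph so that the neighborhoods of its low degree vertices do not concentrate on any of a given list of small sets. In the following proof, the construction of the sets $A_i$ is that of Chen and Lin \cite[Lemma 2.1]{CL}, and the moment estimate is an adaptation of Lee's argument \cite{Lee}. The last part, concerning $\cT$, is what we add for the purpose of absorption.

\begin{lemma}\label{spread}
Let $G$ be a graph with at most $N$ vertices and at least $R^{-6k}N^k$ cliques of order $k$. Let $H$ be a $D$-degenerate graph with $1\le v(H)\le\xi^4N$, and let $s$ be a positive integer. Let $X$ be a possibly empty set of vertices of degree exactly $D$ in $H$, such that no vertex of $H$ has more than $|X|/(8Ds)$ neighbors in $X$. For $x\in X$, regard $N_H(x)$ as an ordered $D$-tuple. Finally, let $\cT$ be a family of at most $e^s/8$ sets of $D$-tuples, each of size at most $N^D/L$.

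Then there is an embedding $f$ of $H$ into $G$ such that, for every $\cB\in\cT$, at most $|X|/2$ vertices $x\in X$ satisfy $f(N_H(x))\in\cB$.
\end{lemma}

\begin{proof}
\emph{Choosing the host sets.} Put $q=D+1$ and $b=4D$, so that $k=2qb$. Let $\kappa_\ell N^\ell$ be the number of ordered $\ell$-cliques in $G$. Since $\kappa_{2qb}/\kappa_{qb}\ge R^{-12qb}$, there is an $h$ with $q<h\le2q$ and $\kappa_{hb}/\kappa_{(h-1)b}\ge R^{-12b}$.

Take a uniformly random ordered $hb$-clique, and let $P_1,\ldots,P_q$ be its first $q$ blocks of $b$ vertices. Let $A_i$ be the common neighborhood of the vertices of the clique outside $P_i$, and let $B_i=\bigcup_{j\ne i}A_j$. For a possibly empty tuple $Q$ of vertices of $B_i$, let $C_i(Q)$ be the set of common neighbors of $Q$ in $A_i$, and put $\sigma_i(Q)=|C_i(Q)|/N$. Observe that $P_i\subseteq C_i(Q)$; in particular $\sigma_i(Q)>0$.

The set $C_i(Q)$ is determined by $Q$ and the part of the clique outside $P_i$. Once these are fixed, there are at most $(\sigma_i(Q)N)^b$ choices of $P_i$ for which the entries of $Q$ lie in $B_i$. So, for each $j\ge 0$,
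\[
\E\sum_{Q\in B_i^j}\sigma_i(Q)^{-b}\le\frac{\kappa_{(h-1)b}N^{(h-1)b}\cdot N^j\cdot N^b}{\kappa_{hb}N^{hb}}\le R^{12b}N^j .
\]
We may therefore fix the clique so that
\begin{equation}\label{host}
\sum_{i=1}^q\sum_{j=0}^DN^{-j}\sum_{Q\in B_i^j}\sigma_i(Q)^{-b}\le q^2R^{12b}\le\xi^{-b}.
\end{equation}
The terms with $j=0$ show that $|A_i|\ge\xi N$. As $N\ge\xi^{-4}$, each set $C_i(Q)$ in \eqref{host} has at least $\xi N^{3/4}\ge\sqrt N$ vertices.

\emph{The random map.} Order $V(H)$ so that every vertex $v$ has a set $N^-(v)$ of at most $D$ earlier neighbors, and fix a proper coloring $\chi:V(H)\to[q]$. We define $f(v)\in A_{\chi(v)}$ in this order. Put $C_v=C_{\chi(v)}(f(N^-(v)))$ and $\sigma_v=|C_v|/N$. If at least half of $C_v$ is unused, choose $f(v)$ uniformly among its unused vertices. Otherwise choose $f(v)$ uniformly in $C_v$. Then $f$ is a homomorphism, and given the past, $f(v)$ takes any given value with probability at most $2/(\sigma_vN)$. We claim that
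\begin{equation}\label{moment}
\E\,\sigma_v^{-1}\le\xi^{-3}\qquad\text{for every }v .
\end{equation}

For $S\subseteq V(H)$, let $\E_S$ refer to the modified process in which each $u\in S$ is instead mapped to a uniformly random vertex of $A_{\chi(u)}$, independently of the past. Let $\mu$ be the maximum of $\E_S\,\sigma_v^{-2D}$ over all $S$ and $v$; then $1\le\mu<\infty$. Take $S$ and $v$ attaining it, and put $S'=S\cup N^-(v)$. The probability of an outcome in the process for $S$ is at most $\prod_{u\in S'\setminus S}(2/\sigma_u)$ times its probability in the process for $S'$. By the Cauchy--Schwarz inequality,
\[
\mu\le2^D\Big(\E_{S'}\,\sigma_v^{-4D}\Big)^{1/2}\Big(\E_{S'}\prod_{u\in S'\setminus S}\sigma_u^{-2}\Big)^{1/2}.
\]
In the process for $S'$, the images of the vertices of $N^-(v)$ are independent and uniform in sets of size at least $\xi N$ contained in $B_{\chi(v)}$. So the first expectation is at most $\xi^{-5D}$ by \eqref{host}. The second is at most $\mu$ by H\"older's inequality, as $|S'\setminus S|\le D$. Hence $\mu\le4^D\xi^{-5D}\le\xi^{-6D}$, and \eqref{moment} follows from Jensen's inequality.

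\emph{Injectivity.} By \eqref{moment}, the event $\mathcal E$ that $\sum_v\sigma_v^{-1}\le8\xi^{-3}v(H)$ has probability at least $7/8$. Fix one of the at most $q^2N^D$ sets $C=C_i(Q)$ in \eqref{host}. Let $Y$ be the number of $v$ with $f(v)\in C$, and let $\pi_v\le2|C|/(\sigma_vN)$ be the probability of $f(v)\in C$ given the past. Since $1+(e-1)\pi_v\le e^{2\pi_v}$, we have $\E\exp(Y-2\sum_v\pi_v)\le1$. On $\mathcal E$ we have $\sum_v\pi_v\le16\xi|C|\le|C|/8$. So the probability that $\mathcal E$ holds and $Y\ge|C|/2$ is at most $e^{-|C|/4}\le e^{-\sqrt N/4}$.

Since $N^{1/4}\ge R^{13}$, we have $q^2N^De^{-\sqrt N/4}\le1/8$. Thus, with probability at least $3/4$, no candidate set is ever half used, and then $f$ is injective.

\emph{The family $\cT$.} We may assume that $X\neq\emptyset$. Call $x\in X$ \emph{typical} if $\sigma_u\ge\xi^4$ for all $u\in N_H(x)$. By \eqref{moment}, a given $x$ is atypical with probability at most $D\xi\le1/32$. So, with probability at least $7/8$, at most $|X|/4$ vertices of $X$ are atypical.

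Fix $\cB\in\cT$, and call $x$ \emph{bad} if it is typical and $f(N_H(x))\in\cB$. Exposing $f$ in order, we see that $s$ given vertices of $X$ with disjoint neighborhoods are all bad with probability at most
\[
\Big(|\cB|\Big(\frac{2}{\xi^4N}\Big)^D\Big)^s\le(2\xi)^{Ds}.
\]
The neighborhood of any $x\in X$ meets those of at most $|X|/(8s)$ vertices of $X$. So if at least $|X|/4$ vertices are bad, there are at least $(|X|/8)^s$ ordered $s$-tuples of bad vertices with disjoint neighborhoods. By Markov's inequality, this has probability at most $(8(2\xi)^D)^s\le e^{-s}$. The union bound over $\cT$ costs at most $1/8$. Altogether, $f$ has the required properties with probability at least $1/2$.
\end{proof}

In an $r$-coloring of $K_N$ with $N\ge R$, every $R$ vertices contain a monochromatic $K_k$. Hence some color has at least $\frac1r\binom Nk/\binom Rk\ge R^{-6k}N^k$ cliques of order $k$. Lemma \ref{spread} with $X=\cT=\emptyset$ gives $R_r(H)\le R^{52}v(H)$ for every $D$-degenerate $H$. So $T$ is admissible.

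To show that $T$ is absorbing, let $\cV$ and $W$ be as in Definition \ref{absdef}. We will insert the vertices of $W$ into copies of a member of $\cF$ by exchanging them for vertices of small degree, as Gir\~ao and Janzer \cite{GJ} do in the bipartite case.

We first equalize the parts. Let $N_0=\min_i|V_i|\ge e^T|W|$, and note that $e^{T/2}\ge R^{6k}$. By Lemma \ref{pot}(iii), every $w\in W$ has a color $c(w)$ and an index set $I$ with $t_{c(w)}(I,w)\ge R^{-3k}$; passing to a subset, we may take $|I|=k$. Replace the parts $V_i$, one at a time, by uniformly random subsets of size $N_0$. Put $\eta=R^{-3k}/(2k)$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, each of the $k$ relevant replacements lowers $t_{c(w)}(I,w)$ by more than $\eta$ with probability at most $e^{-2\eta^2N_0}\le e^{-k|W|}$. As $k|W|e^{-k|W|}<1$, we can choose the subsets so that all these densities remain at least $R^{-3k}/2$.

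Let $U$ be the union of the subsets, $N=|U|\le RN_0$, and $U_w=N_{c(w)}(w)\cap U$. Then $U_w$ contains at least $R^{-4k}N^k/2$ cliques of order $k$ in color $c(w)$. Since $T|W|\le R^{-6k}N$, at least $R^{-6k}N^k$ of them survive the deletion of any $T|W|$ vertices.

Next we define $H$, $X$ and $\cT$. Put
\[
n=4d|W|,\qquad M=\lambda D^2L,\qquad s=\lceil L\log n\rceil\le2L\log n .
\]
Take $M$ disjoint copies of $F_n$. In each, use \eqref{ind} to choose $|W|$ independent vertices of degree at most $4d$, and let $X$ be the set of all chosen vertices. Attach new leaves to bring the degree of each $x\in X$ up to exactly $D$, and call the resulting graph $H$. It is $D$-degenerate, $|X|=M|W|$, and
\[
rL\,v(H)\le2rLDM|W|\le T|W|\le\xi^4N .
\]
Every vertex of $H$ has at most $\lambda n/\log n\le|X|/(8Ds)$ neighbors in $X$. Let $\cT$ consist of those sets
\[
U_{w_1}^D\setminus\big(U_{w_2}^D\cup\cdots\cup U_{w_j}^D\big)\qquad(1\le j\le L,\ \ w_1,\ldots,w_j\in W)
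\]
that have at most $N^D/L$ elements. Then $|\cT|\le L|W|^L\le n^L/8\le e^s/8$.

Say that an embedding $f$ of $H$ in color $c$ \emph{serves} $w\in W$ if $c(w)=c$ and $f(N_H(x))\in U_w^D$ for at least $|W|$ vertices $x\in X$. As long as some $w\in W$ is not served by an embedding already constructed, pick such a $w$. Apply Lemma \ref{spread} to the graph of color $c(w)$ on the vertices of $U_w$ that earlier embeddings have not used, and call the new embedding $f_w$. The estimates above show that this is possible as long as fewer than $rL$ embeddings have been constructed.

We claim that no color is used $L$ times. Suppose that $w_1,\ldots,w_L$, all with the same color $c(w_i)$, are picked in this order. The sets
\[
\cB_i=U_{w_i}^D\setminus\bigcup_{j>i}U_{w_j}^D\qquad(i\in[L])
\]
are disjoint subsets of $U^D$, so some $\cB_i$ belongs to $\cT$. All the tuples $f_{w_i}(N_H(x))$ lie in $U_{w_i}^D$, and $f_{w_i}$ serves no $w_j$ with $j>i$. Hence $f_{w_i}(N_H(x))\in\cB_i$ for at least $|X|-L|W|>|X|/2$ vertices $x\in X$. This contradicts the choice of $f_{w_i}$.

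So we obtain fewer than $rL$ disjoint embeddings that together serve all of $W$. For each $w\in W$, choose an embedding $f$ that serves it and a vertex $x\in X$ with $f(N_H(x))\in U_w^D$. There are at least $|W|$ choices of $x$, so we can make the pairs $(f,x)$ distinct. Replace $f(x)$ by $w$. Since $X$ is independent, all copies remain monochromatic. After discarding the added leaves, we have at most $rLM\le T$ disjoint copies of $F_n$ that cover $W$ and have at most $T|W|$ vertices. Thus $T$ is absorbing, and Lemma \ref{iterate} completes the proof. \qed

\section{Proof of Theorem \ref{lower}}

For (i), let $F_n$ be edgeless for $n\le\Delta$, and let it consist of $K_{\Delta+1}$ and isolated vertices for $n>\Delta$. Color the complete graph on $R_r(K_{\Delta+1})-1$ vertices without a monochromatic $K_{\Delta+1}$. Every tile then has at most $\Delta$ vertices, which gives the first inequality. The second follows from the product coloring bound
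\[
R_r(K_{\Delta+1})-1\ge(R_2(K_{\Delta+1})-1)^{\lfloor r/2\rfloor},
\]
since $R_2(K_{\Delta+1})-1$ is at least $\Delta^2$ and at least $2^{\Omega(\Delta)}$.

For (ii), we extend the known observation that stars admit no bounded partition (see the concluding remarks of \cite{CM}). For $n\ge2$, let $F_n$ be a union of $s(n)=\lceil\log n/g(n)\rceil$ disjoint stars whose orders are as equal as possible, and put $s(1)=1$. Then $\Delta(F_n)\le n/s(n)\le g(n)n/\log n$ for $n\ge2$, and $\max_{n\le N}s(n)=o(\log N)$.

Fix $t$, let $N$ be large, and color $K_N$ uniformly at random with two colors. A partition into at most $t$ tiles gives $j\le\frac12\log_2N$ star centers, each with a color, such that every other vertex is joined to some center in the color of that center. For a fixed choice of centers and colors, this has probability $(1-2^{-j})^{N-j}\le e^{-\sqrt N/2}$. There are only $e^{O(\log^2N)}$ choices, so some coloring has no such partition. Hence $\tau_2(\cF)>t$ for every $t$. \qed

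\section{Concluding Remarks}

Theorems \ref{main} and \ref{lower} place the largest value of $\tau_r(\cF)$ over $\Delta$-bounded sequences between $(R_r(K_{\Delta+1})-1)/\Delta$ and $R_r(K_{400\Delta})^C$. For fixed $r$ it is therefore $2^{\Theta(\Delta)}$. When $r$ also grows, our explicit bounds differ by a factor $\log r$ in the exponent, and this gap comes entirely from the known bounds for Ramsey numbers of cliques. We have not tried to optimize the absolute constants.

In Theorem \ref{deg} the degree condition is sharp, but we do not know the right dependence on $d$. Our exponent is cubic, while the exponent in the best known Ramsey bound \cite{CL} is quadratic. The extra factor arises because our covering argument works with $D$-tuples of vertices. We expect that the bounded degree answer persists.

\begin{conjecture}
For every $r$ there is a constant $C_r$ such that $\tau_r(\cF)\le2^{C_rd}$ for every $d$-degenerate graph sequence $\cF$ with $\Delta(F_n)\le n/\log n$ for all $n\ge2$.
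\end{conjecture}

This is a partition counterpart of Sudakov's conjecture that $R_2(H)\le2^{O(d)}v(H)$ for $d$-degenerate $H$, which is open (see \cite{CL}).

Finally, the extension to bounded degree hypergraphs proposed in \cite{GS} is not treated here. The absorption argument of Section 4 makes no use of regularity, so it may be a useful starting point for that problem.

\begin{thebibliography}{99}\small
\bibitem{BT} S. Bessy and S. Thomass\'e, Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010).
\bibitem{BCFPS} S. Bustamante, J. Corsten, N. Frankl, A. Pokrovskiy and J. Skokan, Partitioning edge-coloured hypergraphs into few monochromatic tight cycles, arXiv:1903.04471.
\bibitem{CL} W. Chen and Q. Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.
\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983).
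\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, On two problems in graph Ramsey theory, \emph{Combinatorica} 32 (2012).
\bibitem{CM} J. Corsten and W. Mendon\c ca, Tiling edge-coloured graphs with few monochromatic bounded-degree graphs, arXiv:2103.16535.
\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.
\bibitem{DLR} R. A. Duke, H. Lefmann and V. R\"odl, A fast approximation algorithm for computing the frequencies of subgraphs in a given graph, \emph{SIAM J. Comput.} 24 (1995).
\bibitem{EGP} P. Erd\H os, A. Gy\'arf\'as and L. Pyber, Vertex coverings by monochromatic cycles and trees, \emph{J. Combin. Theory Ser. B} 51 (1991).
\bibitem{FS} J. Fox and B. Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, \emph{Combinatorica} 29 (2009).
\bibitem{GJ} A. Gir\~ao and O. Janzer, Tiling with monochromatic bipartite graphs of bounded maximum degree, arXiv:2109.09642.
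\bibitem{GRR} R. L. Graham, V. R\"odl and A. Ruci\'nski, On bipartite graphs with linear Ramsey numbers, \emph{Combinatorica} 21 (2001).
\bibitem{GS} A. Grinshpun and G. N. S\'ark\"ozy, Monochromatic bounded degree subgraph partitions, \emph{Discrete Math.} 339 (2016), 46--53.
\bibitem{GRSS} A. Gy\'arf\'as, M. Ruszink\'o, G. N. S\'ark\"ozy and E. Szemer\'edi, An improved bound for the monochromatic cycle partition number, \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).
\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017).
\bibitem{Mon1} R. Montgomery, Embedding bounded degree spanning trees in random graphs, arXiv:1405.6559.
\bibitem{Mon2} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).
\bibitem{Sar} G. N. S\'ark\"ozy, Monochromatic cycle power partitions, \emph{Discrete Math.} 340 (2017).
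\end{thebibliography}

\end{document}
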